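\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{fullpage}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\mc}{\mathcal}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{{\bf 1}}
\DeclareMathOperator{\SLE}{SLE}

\newtheorem{thm}{Theorem}
\newtheorem{Thm}[thm]{Theorem}
\newtheorem{Prop}[thm]{Proposition}
\newtheorem{Lem}[thm]{Lemma}
\newtheorem{Cor}[thm]{Corollary}

\title{Boundary visits of SLE and commutation relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The probability that chordal $\SLE_\kappa$ passes close to $N$ boundary
points, in a prescribed order, decays like a power of the distances. The
prefactor is the boundary Green's function, or zig-zag amplitude. Jokela,
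J\"arvinen and Kyt\"ol\"a predicted that it solves a third order differential
equation at each visited point, and deduced an integral formula for it. We
prove the equations for all $N$ and all $\kappa\in(0,8)$. We also prove the
formula, directly for irrational $\kappa$ and as a limit for rational
$\kappa$. The proof cuts the curve into $N+1$ commuting SLEs and uses the
freedom to draw these in any order.
\end{abstract}

An interface in a critical planar model seldom comes close to a given point of
the boundary. Conformal Field Theory describes this rare event by inserting a
boundary field at the point. The field is expected to be degenerate at level
three, so the probability of several such events should be governed by third
order differential equations.

Take critical percolation in the upper half-plane, with open boundary
conditions to the left of a point $x$ and closed ones to its right. One may
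ask for the probability that the interface issued from $x$ touches the
boundary near $y_1$, then near $y_2$, and so on up to $y_N$. The points may
lie on both sides of $x$, so that the interface zig-zags. The same question
makes sense for chordal $\SLE_\kappa$ with any $\kappa\in(0,8)$, if touching
is replaced by coming within a distance $r_j$ of $y_j$. The probability is then
asymptotic to a constant times $G(x;y_1,\dots,y_N)\prod_jr_j^{8/\kappa-1}$.
The existence of the function $G$ is due to Lawler \cite{Law15} for $N\le2$
and to Fakhry and Zhan \cite{FZ} in general.

The problem of computing these amplitudes goes back to Bauer and Bernard
\cite{BB}. Growing the curve from $x$ yields one second order equation. Together with scaling and translation
invariance, this reduces the case $N=2$ to a hypergeometric equation (see
\cite{SZ}), but for $N\ge3$ it remains a partial differential equation. Jokela, J\"arvinen and Kyt\"ol\"a
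\cite{JJK} postulated in addition a third order equation at each $y_j$. They
solved the resulting system by Coulomb gas integrals and tested the answer
against simulations. Stochastic calculus does not give these additional
equations, because no curve starts at $y_j$. To our knowledge, the equations
and the formula have remained conjectural for general $N$.

The purpose of this article is to prove them (Theorem \ref{main}). We show
that $G$ is a renormalized limit of partition functions of $N+1$ SLEs, that it
is real analytic and satisfies the third order equations for every
$\kappa\in(0,8)$, and that it is given by the formula of \cite{JJK}.

The tool is the principle introduced by Dub\'edat in \cite{D}: several SLEs in
one domain can be grown in any order, and this forces their partition function
to solve a second order equation at each endpoint. We replace each $y_j$ by
two nearby points, where one curve ends and the next one starts, and then use
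three different orders. Drawing the first curve first gives a recursion which
resembles the one satisfied by $G$. Drawing a given curve last shows that it
stays away from the other marked points. Drawing two consecutive curves last
gives a sharp upper bound on the partition function. The last two estimates
allow us to pass to the limit in the recursion.

Several ingredients come from earlier work. The doubling of visited points is
the device by which Kyt\"ol\"a and Peltola \cite{KP16} solved the algebraic
problem posed in \cite{JJK}; see also \cite{P20}. For loop-erased random walk
it is an exact combinatorial operation, and Karrila, Kyt\"ol\"a and Peltola
\cite{KKP} obtained in this way the third order equations for the limit of the
lattice amplitudes. The passage from two second order equations to a third
order one is known as fusion, and is treated in great generality in
\cite{D15}. Crossing estimates were applied to systems of several curves in
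\cite{Kar}. Boundary Green's functions are related to conformal welding in
\cite{SY}, and boundary four-point functions of loop ensembles are studied in
\cite{Cai}. The step supplied here is the identification of the fused
partition functions with visit probabilities of SLE.

Section 1 fixes notations and states the results that we quote. Section 2
describes the splitting of visited points. Section 3 derives two estimates
from commutation, and Section 4 uses them to identify the limit. The third
order equations are obtained in Section 5, and the theorem is assembled in
Section 6. We end with the cases $\kappa=4$ and $\kappa=2$.

\section{Introduction and notations}

Throughout, $\kappa\in(0,8)$ and
$$h=\frac{6-\kappa}{2\kappa},\qquad s=\frac2\kappa,\qquad
\beta=\frac8\kappa-1=2h+s.$$
We write $B(y,r)$ for an open disk. For a hull $K$ in the upper half-plane
$\H$, the map $g_K:\H\setminus K\to\H$ is normalized by $g_K(z)=z+o(1)$ at
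infinity. Recall that $0<g_K'\le1$ on the real line away from $K$, and that
$|g_K(z)-z|\le3r$ if $K$ lies in a disk of radius $r$ centered on $\R$. For a
Loewner chain, $(g_t)$ are the conformal maps and $(W_t)$ is the driving
function. A real point is swallowed once it belongs to the hull. See
\cite{Law} for background.

Let $x,y_1,\dots,y_N$ be distinct real points. Let $\P^*$ be the law of
$\SLE_\kappa(\kappa-8)$ started from $x$ with force point $y_1$, stopped at
the time $T$ when $g_t(y_1)-W_t$ vanishes. This is the Girsanov transform of
chordal SLE from $x$ to $\infty$ by the local martingale
\begin{equation}\label{mart}
\left(\frac{g_t'(y_1)}{|g_t(y_1)-W_t|}\right)^\beta.
\end{equation}
Almost surely $T$ is finite, the trace is continuous on $[0,T]$, and it
reaches $y_1$ at time $T$ and not before. Set $G(x;\varnothing)=1$, and define
recursively
\begin{equation}\label{rec}
G(x;y_1,\dots,y_N)=|y_1-x|^{-\beta}\,\E^*(\Phi),\qquad
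\Phi=G\big(W_T;g_T(y_2),\dots,g_T(y_N)\big)\prod_{j\ge2}g_T'(y_j)^\beta,
\end{equation}
where $\Phi=0$ if one of $y_2,\dots,y_N$ has been swallowed by time $T$.

Let $\tau_j$ be the first time at which chordal $\SLE_\kappa$ from $x$ to
$\infty$ is at distance $r_j$ from $y_j$. Fakhry and Zhan \cite{FZ} prove that
there is a constant $\hat c>0$, depending only on $\kappa$, such that
\begin{equation}\label{FZ}
\lim_{r_1,\dots,r_N\to0}\ \P(\tau_1<\cdots<\tau_N<\infty)\prod_jr_j^{-\beta}
=\hat c^{\,N}\,G(x;y_1,\dots,y_N).
\end{equation}
Call $(x;y_1,\dots,y_N)$ \emph{admissible} if, on each side of $x$, the
distance $|y_j-x|$ increases with $j$. By \eqref{rec}, $G$ is positive on
admissible configurations and vanishes on the others. From now on
configurations are admissible, and $d_j$ denotes the distance from $y_j$ to
the set of the other $N$ points.

We turn to systems of curves. For a simply connected domain $\Omega$ and a
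conformal map $\phi:\Omega\to\H$, let
$H_\Omega(a,b)=|\phi'(a)\phi'(b)|/(\phi(a)-\phi(b))^2$. When infinity is a
marked point we use maps with $\phi(z)\sim z$, and $H_\H(a,\infty)=1$. A link
pattern $\alpha$ is a non-crossing pairing of finitely many boundary points.
The measure $\mu_\alpha(\Omega)$ on systems of curves is defined by induction.
Choose a link $\{a,b\}$ and draw a curve under $H_\Omega(a,b)^h$ times the law
of chordal $\SLE_\kappa$ from $a$ to $b$. Give it weight zero if it separates
the two ends of another link. Otherwise, draw the remaining links in the
components of its complement, under the product of the corresponding measures.

The basic fact is \emph{commutation}: the measure $\mu_\alpha$ does not depend
on the order in which the links are drawn. Its total mass $Z_\alpha$, the pure
partition function, is finite, positive, smooth, and conformally covariant
with weight $h$ at each point. These statements are proved in \cite{KL,PW} for
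$\kappa\le4$, in \cite{Wu} for $\kappa\le6$, and in \cite{AHSY,FLPW} for
$\kappa<8$. Moreover $Z_\alpha$ is continuous in $\kappa$, and for irrational
$\kappa$ it is the function constructed in \cite{KP16}; see \cite{FLPW}. We
write $\P_\alpha=\mu_\alpha/Z_\alpha$. By commutation, each curve is, given
the others, a chordal SLE in its component of their complement.

Given real variables $w_k$ with weights $h_k$, and one of these variables $u$,
set
\begin{gather*}
{\mc L}_n^u=\sum_{w_k\ne u}\left(\frac{\partial_{w_k}}{(w_k-u)^{n-1}}
-\frac{(n-1)h_k}{(w_k-u)^n}\right),\\
{\mc D}_2^u=\frac\kappa2\,\partial_u^2+2{\mc L}_2^u,\qquad
{\mc D}_3^u=\partial_u^3+\frac{16}\kappa\,{\mc L}_2^u\,\partial_u
-\frac{8(8-\kappa)}{\kappa^2}\,{\mc L}_3^u.
\end{gather*}
The infinitesimal form of commutation \cite{D}, which $Z_\alpha$ satisfies by
the references above, is that ${\mc D}_2^uZ_\alpha=0$ at every finite marked
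point $u$. Here all weights equal $h$, and a marked point at infinity
contributes no term.

Finally, we need the bound on unforced crossings of Kemppainen and Smirnov. In
\cite{KS} it is shown to be conformally invariant, and to hold for
$\SLE_\kappa$ in the course of proving continuity in $\kappa$. We use the
following special case.

\medskip\noindent
{\bf Crossing estimate.} {\em There are $K,\Delta>0$, uniform for $\kappa$ in
compact subsets of $(0,8)$, with the following property. Let $\Omega\subset\H$
be simply connected, $y\in\R$ and $0<r<R$. Suppose that the boundary points
$a,b$ can be joined in $\Omega$ by a path avoiding the annulus
$\{r<|z-y|<R\}$. Then chordal $\SLE_\kappa$ in $(\Omega,a,b)$ crosses this
annulus with probability at most $K(r/R)^\Delta$.}

\medskip
In the sequel, constants may depend on $N$, and depend on $\kappa$ in a
locally uniform way.

\section{Examples of splitting}

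{\bf One point:} For $a<y<y'$, the partition function of the links $\{a,y\}$,
$\{y',\infty\}$ is explicit (see \cite{D,Wu,FLPW}):
\begin{equation}\label{hyp}
A\,(y-a)^{-2h}z^sF(z),\qquad z=\frac{y'-y}{y'-a},\qquad
F={}_2F_1\left(\frac4\kappa,1-\frac4\kappa;\frac8\kappa;\cdot\right),\qquad
A=\frac1{F(1)}.
\end{equation}
The function $F$ is positive and continuous on $[0,1]$, and $F(0)=1$. As
$\eps=y'-y\to0$, \eqref{hyp} is therefore asymptotic to $A\eps^sG(a;y)$.

We shall use this in other domains. Let $\Omega\subset\H$ contain
$B(y,\rho)\cap\H$, and let $a,b$ be boundary points outside $B(y,\rho)$. Let
$|y'-y|=\eps\le\rho/2$, with $\{a,y\}$ and $\{y',b\}$ non-crossing. Take
$\phi:\Omega\to\H$ with $\phi(b)=\infty$. By reflection, $\phi$ is univalent
on $B(y,\rho)$. Koebe's theorems give
\begin{equation}\label{koebe}
\phi'(y')=\phi'(y)e^{O(\eps/\rho)},\qquad
|\phi(y')-\phi(y)|=\eps\phi'(y)e^{O(\eps/\rho)},\qquad
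|\phi(a)-\phi(y)|\ge\tfrac14\rho\,\phi'(y).
\end{equation}
Inserting this in \eqref{hyp} and using covariance, we get
\begin{equation}\label{two}
\frac{Z_{\{a,y\},\{y',b\}}(\Omega)}{H_\Omega(a,b)^h}
=A\eps^s\left(\frac{\phi'(y)}{|\phi(y)-\phi(a)|}\right)^\beta e^{O(\eps/\rho)}
\le C\eps^s\rho^{-\beta}.
\end{equation}
The ratio on the left makes sense with no regularity of the boundary at $a$
and $b$.

\medskip
{\bf Chains:} For an admissible configuration and $0<\eps_j\le d_j/4$, let
$y_j'$ be the point at distance $\eps_j$ from $y_j$ on the side away from $x$.
Consider the links
$$\{x,y_1\},\ \{y_1',y_2\},\ \dots,\ \{y_{N-1}',y_N\},\ \{y_N',\infty\}.$$
They do not cross. Indeed, the marked points lying between $y_j'$ and
$y_{j+1}$ are either none, or exactly the ends of the earlier links. We call
this pattern the chain. We denote its partition function by
$Z_N(x;y_1,y_1';\dots;y_N,y_N')$, or simply $Z_N$, and its curves by
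$\gamma_0,\dots,\gamma_N$. Thus $Z_0=1$, and $Z_1$ is given by \eqref{hyp} up
to reflection. The law of $\gamma_0$ when $N=1$ is denoted by
$\Q(x;y_1,y_1')$.

\medskip
{\bf The predicted amplitudes:} For irrational $\kappa$, the amplitude
$\zeta(x;y_1,\dots,y_N)$ of \cite{JJK} is a linear combination of Coulomb gas
integrals. Its coefficients are the coordinates of a vector solving a linear
problem in a representation of $U_q(\mathfrak{sl}_2)$, $q=e^{4\pi i/\kappa}$.
It is proved in \cite[Section 5]{KP16} that this problem has a unique
solution, obtained from the vector which represents $Z_N$ by projecting each
pair $(y_j,y_j')$ onto its three-dimensional component. By the correspondence
between projections and asymptotics \cite{KP20,P20}, this gives the first of
the following two properties, which are all that we use about $\zeta$.
\begin{enumerate}
\item[(a)] For each choice of sides for $y_1,\dots,y_N$, the function $\zeta$
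is a non-zero constant multiple of the iterated limit of
$Z_N\prod_j\eps_j^{-s}$ as the $\eps_j$ tend to $0$.
\item[(b)] $\zeta(x;\varnothing)=1$, and
$|y_1-x|^\beta\zeta(x;y_1,\dots,y_N)\to\zeta(x;y_2,\dots,y_N)$ as $y_1\to x$.
\end{enumerate}
Property (b) is the normalization of \cite{JJK}, with the free constant per
visited point set to $1$.

\section{Estimates from commutation}

\subsection{Drawing one curve last}

The point of the next lemma is that the bound does not depend on the number or
the position of the marked points inside $B(y,\delta)$, except through the
total number of links.

\begin{Lem}\label{shield}
(i) Let $\alpha$ be a pattern with $n$ links in $\H$, let $y\in\R$ and
$0<\rho<\delta$. The $\P_\alpha$-probability that $B(y,\rho)$ is hit by some
curve with both ends outside $\overline{B(y,\delta)}$ is at most
$nK(\rho/\delta)^{\Delta/n}$.

(ii) For $R>2$, the $\Q(a;y,y')$-probability that the curve leaves
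$B(y,R|y-a|)$ is at most $K(2/R)^\Delta$, whatever the position of $y'$.
\end{Lem}

\begin{proof}
(i) Consider the curves with both ends outside $\overline{B(y,\delta)}$. For
such a curve $\eta$, let $I(\eta)$ be the closed arc of $\R\cup\{\infty\}$
between its ends which does not contain $y$. This arc avoids
$\overline{B(y,\delta)}$. Say that another curve is below $\eta$ if its ends
lie in $I(\eta)$. Since the pattern is non-crossing, we can list the curves
under consideration as $\eta_1,\dots,\eta_m$ in such a way that the curves
below $\eta_k$ have index less than $k$.

Put $r_k=\delta(\rho/\delta)^{k/n}\ge\rho$. If one of the curves hits
$B(y,\rho)$, there is a smallest $k$ such that $\eta_k$ hits
$\overline{B(y,r_k)}$. The curves below $\eta_k$ then avoid
$\overline{B(y,r_{k-1})}$.

Fix $k$ and condition on all curves of the system other than $\eta_k$. Then
$\eta_k$ is a chordal SLE in a component $\Omega$ of their complement. A
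crosscut of $\Omega$ joining the ends of $\eta_k$ divides $\H$ in two parts.
The only curves in the part adjacent to $I(\eta_k)$ are those below $\eta_k$.
Hence one of the two boundary arcs of $\Omega$ between these ends is contained
in the union of $I(\eta_k)$ and of the curves below $\eta_k$.

If these curves avoid $\overline{B(y,r_{k-1})}$, then so does a path in
$\Omega$ which follows that arc closely. By the crossing estimate, $\eta_k$
then hits $\overline{B(y,r_k)}$ with conditional probability at most
$K(r_k/r_{k-1})^\Delta=K(\rho/\delta)^{\Delta/n}$. It remains to sum over $k$.

(ii) Given the curve from $y'$ to $\infty$, the curve from $a$ to $y$ is a
chordal SLE in a domain whose boundary contains the segment between $a$ and
$y$. A path close to this segment stays in $B(y,2|y-a|)$. Apply the crossing
estimate with radii $2|y-a|$ and $R|y-a|$.
\end{proof}

\subsection{Drawing two curves last}

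\begin{Lem}\label{bound}
There are $c,C>0$ such that, for every admissible configuration and all
$\eps_j\le cd_j$,
$$Z_N\le C\prod_{j=1}^N\eps_j^s\,d_j^{-\beta}.$$
\end{Lem}

\begin{proof}
Fix $j$. Let $\{a,y_j\}$ and $\{y_j',b\}$ be the two links at the pair
$(y_j,y_j')$, and let $\alpha^\circ$ consist of the other $N-1$ links. The
ends of the latter lie outside $\overline{B(y_j,d_j/2)}$. By Lemma
\ref{shield}(i) there is $\theta\in(0,1/2)$, depending only on $N$ and
$\kappa$, such that the event $E$ that their curves avoid $B(y_j,\theta d_j)$
has probability at least $1/2$.

Draw these curves first, and call their union $\gamma^\circ$. By commutation,
$$\tfrac12Z_N\le\int\ind_E\;Z_{\{a,y_j\},\{y_j',b\}}(\H\setminus\gamma^\circ)
\,d\mu_{\alpha^\circ}(\gamma^\circ).$$
On $E$, the points $y_j$ and $y_j'$ lie on the boundary of the same component
$\Omega$ of $\H\setminus\gamma^\circ$, as soon as $\eps_j\le\theta d_j/2$. The
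integrand vanishes unless $a$ and $b$ also lie on the boundary of $\Omega$. In
that case \eqref{two} bounds it by
$C\eps_j^s(\theta d_j)^{-\beta}H_\Omega(a,b)^h$.

Now integrate $H_\Omega(a,b)^h$ against $\mu_{\alpha^\circ}$, over the event
that $a$ and $b$ lie on the boundary of a common component $\Omega$. By
commutation again, the result is the partition function of
$\alpha^\circ\cup\{\{a,b\}\}$. This pattern is the chain of the configuration
with $y_j$ deleted. So
$$Z_N\le C\eps_j^s\,d_j^{-\beta}\,Z_{N-1}.$$
Deleting a point does not decrease the other $d_k$, and the lemma follows by
induction.
\end{proof}

\section{Convergence of split partition functions}

We now draw the first curve first, and compare the result with \eqref{rec}.

\begin{Prop}\label{conv}
The function $G$ is continuous on admissible configurations, and
$$Z_N\prod_{j=1}^N(A\eps_j^s)^{-1}\longrightarrow G(x;y_1,\dots,y_N)$$
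locally uniformly as $(\eps_1,\dots,\eps_N)\to0$. Moreover,
$|y_1-x|^\beta G(x;y_1,\dots,y_N)\to G(x;y_2,\dots,y_N)$ as $y_1\to x$.
\end{Prop}

\begin{proof}
We argue by induction on $N$. The case $N=1$ follows from \eqref{hyp}. Let
$N\ge2$, and assume the proposition for $N-1$.

Take a sequence of split configurations, indexed by $n$, with all $\eps_j\to0$
and with the points converging to an admissible configuration. We show that
the ratio converges to the value of $G$ at the limit configuration. This
implies both continuity and locally uniform convergence. By translation,
reflection and scaling, we can assume that $x=0$ and $y_1=1$ for all $n$. The
index $n$ is mostly omitted.

\medskip\noindent
{\em Step 1: two inequalities.}
Let $g$ be the normalized map from the unbounded component of
$\H\setminus\gamma_0$ onto $\H$. Define
$$X=Z_{N-1}\big(g(y_1');g(y_2),g(y_2');\dots;g(y_N),g(y_N')\big)
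\prod_{j\ge2}\frac{\big(g'(y_j)g'(y_j')\big)^h}{A\eps_j^s}$$
if $y_1',y_2,y_2',\dots,y_N'$ all lie on the boundary of that component, and
$X=0$ otherwise. Let $\Q=\Q(x;y_1,y_1')$, and let $Z_1$ stand for
$Z_1(x;y_1,y_1')$. By definition, the measure $Z_1\Q$ is $|y_1-x|^{-2h}$ times
the law of chordal SLE from $x$ to $y_1$, weighted by $g'(y_1')^h$ on the
event that $y_1'$ is not swallowed. Drawing $\gamma_0$ first, we obtain
\begin{equation}\label{low}
Z_N\prod_{j\ge2}(A\eps_j^s)^{-1}\ge Z_1\,\Q(X).
\end{equation}
This is only an inequality because, for $\kappa>4$, the curve $\gamma_0$ may
hit the boundary between some $y_j$ and $y_j'$.

Let $d=\min_{j\ge2}d_j$, and fix a small $\delta<d/2$. Let $D$ be the event
that $\gamma_0$ avoids $B(y_j,\delta)$ for all $j\ge2$. By Lemma
\ref{shield}(i), the probability of $D$ under the law of the chain is at least
$1-p(\delta)$, where
$$p(\delta)=C(\delta/d)^{\Delta/(N+1)}$$
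does not depend on the $\eps_j$.

Suppose that $D$ holds and that the $\eps_j$ are less than $\delta$. Then
$\gamma_0$ does not separate $y_j$ from $y_j'$ for $j\ge2$. If it has non-zero
weight, it does not separate the ends of a link either. Following the chain
back from infinity, we see that all the points $y_1',\dots,y_N'$ then lie on
the boundary of the unbounded component. Hence
$$(1-p(\delta))\,Z_N\prod_{j\ge2}(A\eps_j^s)^{-1}\le Z_1\,\Q(X\ind_D).$$

On $D\cap\{X>0\}$, the map $g$ is univalent on each $B(y_j,\delta)$, $j\ge2$.
As in \eqref{koebe}, the image of the pair $(y_j,y_j')$ has width comparable
to $\eps_jg'(y_j)$. The point $g(y_j)$ is at distance at least
$\delta g'(y_j)/4$ from $g(y_1')$ and from the other $g(y_k)$. For $n$ large,
Lemma \ref{bound} therefore applies to the image configuration and gives
$$X\le C\prod_{j\ge2}g'(y_j)^{2h+s}\big(\delta g'(y_j)\big)^{-\beta}
=C\delta^{-(N-1)\beta}=:C_\delta.$$
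We conclude that, for $n$ large,
\begin{equation}\label{up}
(1-p(\delta))\,Z_N\prod_{j\ge2}(A\eps_j^s)^{-1}\le Z_1\,\Q(X\wedge C_\delta).
\end{equation}

\medskip\noindent
{\em Step 2: a coupling.}
Let $r=\sqrt{\eps_1}$, and let $\sigma$ be the first time at which the curve
is at distance $r$ from $y_1$. Under $\P^*$, this occurs before $y_1$ is
swallowed. The same is true under $\Q$: the curve ends at $y_1$, it never
swallows $y_1'$, and before $\sigma$ it cannot separate $y_1$ from $y_1'$.

By the domain Markov property, $\Q$ is, up to time $\sigma$, the Girsanov
transform of chordal SLE from $x$ to $\infty$ by
$$\big(g_t'(y_1)g_t'(y_1')\big)^h\,Z_1\big(W_t;g_t(y_1),g_t(y_1')\big).$$
By \eqref{two} with $\rho=r$, this quantity equals
$A\eps_1^se^{O(\eps_1/r)}$ times \eqref{mart}, for all $t\le\sigma$. So the
laws of the curve stopped at $\sigma$ under $\Q$ and under $\P^*$ have
relative density $e^{O(\sqrt{\eps_1})}$.

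We can thus realize on one probability space a curve $\gamma^*$ of law $\P^*$
and, for each $n$, a curve $\gamma_0$ of law $\Q$, so that they agree up to
$\sigma$ with probability tending to $1$. We do this in such a way that, given
its initial part, $\gamma_0$ is continued according to its conditional law
under $\Q$. From now on $g_t$, $W_t$, $T$ and $\sigma$ refer to $\gamma^*$.
Almost surely $\sigma\to T$, and therefore
$$\ell:=g_\sigma(y_1)-W_\sigma\longrightarrow0.$$

On the event that the two curves agree up to $\sigma$, the image under
$g_\sigma$ of the rest of $\gamma_0$ has conditional law
$\Q(W_\sigma;g_\sigma(y_1),g_\sigma(y_1'))$. Let $J$ be its hull, so that
$g=g_J\circ g_\sigma$. By Lemma \ref{shield}(ii) with $R=\ell^{-1/2}$, the
hull $J$ lies in a disk of radius $\sqrt\ell$ centered at $g_\sigma(y_1)$,
with probability tending to $1$. In that case $g_J$ moves points by at most
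$3\sqrt\ell$. Since $0<g_\sigma(y_1')-g_\sigma(y_1)\le\eps_1$, it follows that
\begin{equation}\label{start}
g(y_1')\longrightarrow W_T\quad\text{in probability.}
\end{equation}

\medskip\noindent
{\em Step 3: passing to the limit.}
Let $\Phi$ be the variable of \eqref{rec} for $\gamma^*$ and the limit
configuration. We claim that $X\to\Phi$ in probability.

Suppose first that $\gamma^*$ swallows none of the limit points $y_j$,
$j\ge2$. Then $g_T(y_j)\ne W_T$, and $g_\sigma\to g_T$ uniformly in a complex
neighbourhood of $y_j$. By Step 2, the same holds for $g$, in probability.
Hence $g'(y_j)$, $g'(y_j')$ and $|g(y_j')-g(y_j)|/\eps_j$ all converge to
$g_T'(y_j)$. By \eqref{start} and the locally uniform convergence in the
induction hypothesis, $X$ converges to
$$G\big(W_T;g_T(y_2),\dots,g_T(y_N)\big)\prod_{j\ge2}g_T'(y_j)^{2h+s}=\Phi.$$

Suppose now that $\gamma^*$ swallows one of these points. This happens
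strictly before $T$, because $\gamma^*(T)=y_1$ and the configuration is
admissible. Before $T$, the law $\P^*$ is locally absolutely continuous with
respect to chordal SLE, which does not hit a given boundary point. So a whole
neighbourhood of the point is swallowed, and for large $n$ this happens before
$\sigma$. Then $X=0=\Phi$ whenever the two curves agree up to $\sigma$. This
proves the claim.

Recall that $Z_1/(A\eps_1^s)\to|y_1-x|^{-\beta}$. Write
$U=Z_N\prod_{j\ge1}(A\eps_j^s)^{-1}$. Fatou's lemma in \eqref{low} and bounded
convergence in \eqref{up} give
\begin{equation}\label{sand}
|y_1-x|^{-\beta}\,\E^*(\Phi)\le\liminf U\le\limsup U
\le\frac{|y_1-x|^{-\beta}\,\E^*(\Phi\wedge C_\delta)}{1-p(\delta)}.
\end{equation}
Letting $\delta\to0$, we obtain $U\to|y_1-x|^{-\beta}\E^*(\Phi)=G$.

\medskip\noindent
{\em Step 4: the limit $y_1\to x$.}
By scaling, \eqref{sand} holds for arbitrary $x$ and $y_1$, with the same
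expressions for $p(\delta)$ and $C_\delta$. These remain bounded when
$y_1\to x$ with the other points fixed, since $d$ stays bounded below. Also by
scaling, the diameter of $\gamma^*$ tends to $0$ in probability. So
$\Phi\to G(x;y_2,\dots,y_N)$ in probability, by continuity. Apply Fatou's
lemma and bounded convergence to the two ends of \eqref{sand}, and then let
$\delta\to0$. This gives the last assertion.
\end{proof}

\section{Third order equations}

We now examine what the two second order equations at $y_j$ and $y_j'$ become
when these points merge. The computation is the classical one (compare
\cite{D15,KKP}). We carry it out for distributions, so that an upper bound is
the only input and no value of $\kappa$ is exceptional.

Let $Z$ be a smooth function of $(u,v,w_1,\dots,w_m)$. It is defined when
$(u,w)$ lies in an open set $O$ of configurations of distinct points and
$0<v-u<\eps_0$, where $\eps_0$ is less than the distance from $u$ to the
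$w_k$. The points $u,v$ have weight $h$, and $w_k$ has weight $h_k$. Assume
that
\begin{equation}\label{ass}
{\mc D}_2^uZ={\mc D}_2^vZ=0,\qquad|Z|\le C(v-u)^s.
\end{equation}
Put $v=u+\eps$ and $Z=\eps^sU(\eps)$, so that $U(\eps)$ is a bounded function
on $O$. A prime denotes $\partial_\eps$, and $\partial$ denotes $\partial_u$
at fixed $\eps$. Let ${\mc L}_n(t)$ be the operator ${\mc L}_n$ based at $t$,
with the sum restricted to the points $w_k$. Note that
$\frac d{dt}{\mc L}_2(t)={\mc L}_3(t)$.

We have $\kappa s=2$ and $\frac\kappa2s(s-1)+2s=2h$. Using this, the equation
at $v$ and the difference of the two equations read
\begin{align}
\frac\kappa2U''+\frac4\eps U'&=\frac2\eps\,\partial U-2{\mc L}_2(u+\eps)U,
\label{e1}\\
\frac\kappa2\,\partial^2U-\kappa\,\partial U'
&=2\big({\mc L}_2(u+\eps)-{\mc L}_2(u)\big)U.\label{e2}
\end{align}
The left-hand side of \eqref{e1} is
$\frac\kappa2\eps^{-8/\kappa}(\eps^{8/\kappa}U')'$. Pair \eqref{e1} with a
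test function on $O$. Its right-hand side is then $O(1/\eps)$. Integrating, we
find that $U'$ is a bounded term plus a constant multiple of
$\eps^{-8/\kappa}$. This constant vanishes, because $U$ is bounded and
$8/\kappa>1$. Therefore, as distributions on $O$,
\begin{equation}\label{int}
U'(\eps)=\frac4\kappa\int_0^1t^{8/\kappa-1}
\Big(\partial-\eps t\,{\mc L}_2(u+\eps t)\Big)U(\eps t)\,dt.
\end{equation}

The operator in the integrand has order one and is smooth up to $\eps=0$. So
$U'$ is bounded in the Sobolev space $H^{-1}_{\rm loc}(O)$, and $U$ has a
limit $f=U(0)$ there. By induction, \eqref{int} shows that $U$ is of class
$C^k$ on $[0,\eps_0)$ with values in $H^{-k-1}_{\rm loc}(O)$, for every $k$.
We may thus expand \eqref{e1} at $\eps=0$. With ${\mc L}_n={\mc L}_n(u)$, the
first two orders give
$$U'(0)=\frac12\,\partial f,\qquad
U''(0)=\frac2{\kappa+8}\big(\partial^2f-2{\mc L}_2f\big).$$
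The derivative of \eqref{e2} at $\eps=0$ is
$\frac\kappa2\partial^2U'(0)-\kappa\,\partial U''(0)=2{\mc L}_3f$. Substitute
the values above, use $\partial{\mc L}_2={\mc L}_2\partial+{\mc L}_3$, and
multiply by $4(\kappa+8)/\kappa^2$. The result is
$$\partial^3f+\frac{16}\kappa\,{\mc L}_2\partial f
-\frac{8(8-\kappa)}{\kappa^2}\,{\mc L}_3f=0.$$

Next, consider an equation based at another point $w_k$. The pair $(u,v)$
enters ${\mc L}_n^{w_k}$ through the terms
$\xi(u)\partial_u+\xi(v)\partial_v+h\xi'(u)+h\xi'(v)$, where
$\xi(t)=(t-w_k)^{1-n}$ and $\xi'$ is its derivative. On $U$, these act as
$$\xi(u)\,\partial+\big(\xi(u+\eps)-\xi(u)\big)
\Big(\partial_\eps+\frac s\eps\Big)+h\xi'(u)+h\xi'(u+\eps).$$
Since $U$ is $C^1$ up to $\eps=0$, the limit is
$\big(\xi(u)\partial+\beta\xi'(u)\big)f$. This is the contribution of a single
point of weight $\beta$. Each term of ${\mc D}_2^{w_k}$ or ${\mc D}_3^{w_k}$
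contains at most one factor ${\mc L}_n^{w_k}$, so these equations pass to the
limit. The case $v<u$ follows by reflection. We have proved:

\begin{Lem}\label{fusion}
Under \eqref{ass}, the function $|v-u|^{-s}Z$ converges as $v\to u$, in the
sense of distributions, to a bounded function $f$. On compact subsets, the
error in $H^{-1}$ is at most $C'|v-u|$, where $C'$ depends on $Z$ only through
the constant in \eqref{ass}. The limit satisfies ${\mc D}_3^uf=0$. If $Z$ is
annihilated by ${\mc D}_2^{w_k}$ or by ${\mc D}_3^{w_k}$, then $f$ is
annihilated by the same operator, with the pair $(u,v)$ replaced by the point
$u$ of weight $\beta$.
\end{Lem}

Regularity then comes from ellipticity, as it does for second order systems
in \cite{HW}. Suppose that, for each variable $u$, a distribution is
annihilated by ${\mc D}_2^u$ or by ${\mc D}_3^u$. Then it is annihilated by
\begin{equation}\label{ell}
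\sum\frac2\kappa\,\partial_u^4{\mc D}_2^u+\sum\partial_u^3{\mc D}_3^u,
\end{equation}
each sum running over the variables of the corresponding type. This operator
has analytic coefficients and principal part $\sum_u\partial_u^6$. So the
distribution is a real analytic function.

\section{Identification of the amplitudes}

We can now state the result. The point $x$ has weight $h$, and each $y_j$ has
weight $\beta$.

\begin{Thm}\label{main}
Let $\kappa\in(0,8)$ and $N\ge1$. On admissible configurations, the boundary
Green's function $G$ of chordal $\SLE_\kappa$ has the following properties.
\begin{enumerate}
\item[(i)] It is the locally uniform limit of
$A^{-N}Z_N\prod_j\eps_j^{-2/\kappa}$ as $(\eps_1,\dots,\eps_N)\to0$.
\item[(ii)] It is real analytic, and
$${\mc D}_2^xG=0,\qquad{\mc D}_3^{y_j}G=0\quad(j=1,\dots,N).$$
\item[(iii)] It depends continuously on $\kappa$.
\item[(iv)] For irrational $\kappa$, it equals the amplitude $\zeta$ of
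Jokela, J\"arvinen and Kyt\"ol\"a. That is,
$$\lim_{r_1,\dots,r_N\to0}\ \P(\tau_1<\cdots<\tau_N<\infty)
\prod_jr_j^{1-8/\kappa}=\hat c^{\,N}\,\zeta(x;y_1,\dots,y_N).$$
For rational $\kappa$, the amplitude $\zeta$ has a limit along irrational
parameters tending to $\kappa$, and the formula holds with this limit.
\end{enumerate}
\end{Thm}

\begin{proof}
Assertion (i) is Proposition \ref{conv}.

(ii) Work near a given configuration, with all $\eps_j$ small enough for Lemma
\ref{bound}. We merge the pairs one at a time, from $j=N$ down to $j=1$. We
claim that this produces functions $Y_N=Z_N,Y_{N-1},\dots,Y_0$, where $Y_k$
depends on $x$, on the pairs $(y_j,y_j')$ for $j\le k$, and on the points
$y_j$ for $j>k$, with the following properties:
\begin{itemize}
\item $Y_k$ is real analytic and $0\le Y_k\le C\prod_{j\le k}\eps_j^s$;
\item $Y_k$ is annihilated by ${\mc D}_2$ at $x$ and at $y_j,y_j'$ for
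$j\le k$, and by ${\mc D}_3$ at $y_j$ for $j>k$, the latter points having
weight $\beta$.
\end{itemize}
For $k=N$, the bound is Lemma \ref{bound}, the equations are the commutation
equations, and analyticity follows from \eqref{ell}. Given $Y_k$, apply Lemma
\ref{fusion} to the pair $(y_k,y_k')$, and let $Y_{k-1}$ be the limit of
$\eps_k^{-s}Y_k$. It inherits the bound and satisfies the stated equations, so
it is analytic by \eqref{ell}. This proves the claim.

The function $Y_0$ is an iterated limit of $Z_N\prod_j\eps_j^{-s}$ in the
sense of distributions. By (i), the joint limit exists locally uniformly and
equals $A^NG$. Hence $Y_0=A^NG$.

(iii) We show by descending induction that $Y_k$ is continuous in $\kappa$ at
each point. This is known for $Y_N$. Let $\kappa$ vary in a compact subset of
$(0,8)$, so that the bounds above are uniform. The convergence of
$\eps_k^{-s}Y_k$ in Lemma \ref{fusion} is then uniform in $\kappa$. So
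$Y_{k-1}$ is continuous in $\kappa$ as a distribution. Interior estimates for
the elliptic operator \eqref{ell} show that the functions $Y_{k-1}$ are
locally equicontinuous in the space variables as $\kappa$ varies. Pointwise
continuity in $\kappa$ follows. Finally, $A$ is positive and continuous in
$\kappa$.

(iv) Let $\kappa$ be irrational. By (i) and property (a) of Section 2, the
functions $G$ and $\zeta$ are proportional for each choice of sides. Assume by
induction that they are equal for $N-1$ points. By property (b) and the last
assertion of Proposition \ref{conv}, $|y_1-x|^\beta G$ and
$|y_1-x|^\beta\zeta$ have the same positive limit as $y_1\to x$. So $G=\zeta$.
The asymptotic formula is then \eqref{FZ}, and the rational case follows from
(iii).
\end{proof}

The probability of visiting all the points with no constraint on the order is
obtained by summing over the admissible orders. Hence the unordered Green's
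function also satisfies (ii) and (iii).

Visits have been defined throughout by the distance to the curve, as in
\eqref{FZ}. It is also predicted in \cite{JJK} that other definitions,
including lattice ones, change only the constant $\hat c$. We have not
addressed this in general.

\section{Two particular cases}

When the pure partition functions are elementary, so are the amplitudes. For
$\kappa=4$, the curve is a level line of the Gaussian free field.

\begin{Cor}
For $\kappa=4$ and each choice of sides for $y_1,\dots,y_N$, the function $G$
is rational.
\end{Cor}

\begin{proof}
Here $s=1/2$ and $A=1$. By \cite{PW}, $Z_N$ is a linear combination of
products $\prod_{i<k}|w_i-w_k|^{\theta_i\theta_k/2}$ over the finite marked
points, with signs $\theta_i=\pm1$. In such a product, the pair $(y_j,y_j')$
contributes $\eps_j^{\pm1/2}$, and the other factors are analytic in the
$\eps_j$ at $0$. The exponents between $x$ and a pair add up to an integer,
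and so do those between two pairs. Hence $Z_N\prod_j\eps_j^{1/2}$ is analytic
at $\eps=0$, with Taylor coefficients that are rational in $(x,y_1,\dots,y_N)$.
By Theorem \ref{main}(i), $G$ is the coefficient of $\eps_1\cdots\eps_N$.
\end{proof}

For $\kappa=2$, it is shown in \cite{KKP} that the renormalized boundary visit
probabilities of loop-erased random walk converge to a fused pure partition
function, for the chain pattern. By Theorem \ref{main}(i), that limit is a
constant multiple of the boundary Green's function of $\SLE_2$, once both are
normalized in the same way at the two ends of the curve. In this case, letting
the mesh tend to zero before or together with the size of the visited
neighbourhoods gives the same amplitude, up to a constant.

\end{document}
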